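\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\sqrt{\epsilon}}
\newcommand{\p}{\varpi}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sch}[1]{\mathcal{C}_c^\infty({#1})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[On Miyauchi's theorem for unramified $\U(2,1)$]
{On Miyauchi's theorem on newforms and $L$-factors for unramified $\U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of the unramified
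group $\U(2,1)$ over a $p$-adic field, $p$ odd. Miyauchi proved that the
Gelbart--Piatetski-Shapiro integral of the normalized newform of $\pi$
equals the $L$-factor of $\pi$. We give a short proof, which treats all
$\pi$ at once and evaluates neither side. Every zeta integral is a
combination of zeta integrals of newforms and oldforms, and these are
multiples of the zeta integral of the newform by induction on the level.
The formula for the $\varepsilon$-factor follows.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of
Miyauchi's paper \cite{M4}. The model for that theorem is the following
result on $\mathrm{GL}(2)$ over a $p$-adic field with residue field of
order $q$. The additive character is taken to be unramified.

\begin{thm}[\cite{Casselman}, \cite{Deligne}]
An irreducible generic representation $\pi$ of $\mathrm{GL}(2)$ has a
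least level $c$ at which it has non-zero fixed vectors, and these span a
line. The zeta integral of the normalized vector on this line is
$L(s,\pi)$, and the $\varepsilon$-factor of $\pi$ is proportional to
$q^{-cs}$.
\end{thm}

For $\mathrm{GL}(n)$ and $\mathrm{PGSp}(4)$, the corresponding theories
are found in \cite{JPSS} and \cite{RS}.

For unramified $\U(2,1)$, Miyauchi introduced level subgroups $K_n$ in
\cite{M1}, and with them the conductor $N_\pi$ and the newforms of a
generic representation $\pi$. He showed in \cite{M1} and \cite{M3} that
there is a unique newform $v$ whose Whittaker function satisfies
$W_v(e)=1$. Let $L(s,\pi)$ be the greatest common divisor of the integrals
$Z(s,W,\Phi)$ of Gelbart and Piatetski-Shapiro \cite{GPS} and Baruch
\cite{Baruch}. The identity
\[
Z(s,W_v,\Phi_{N_\pi})=L(s,\pi),
\]
where $\Phi_{N_\pi}$ is the characteristic function of a certain lattice,
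was proved in \cite{M2} for supercuspidal $\pi$ and in \cite{M4} in
general. The proof in \cite{M4} expresses the left side through two Hecke
eigenvalues, studies these eigenvalues in induced representations, and
compares the result case by case with a bound for $L(s,\pi)$. A remaining
ambiguity is removed by the functional equation. More recently, Atobe, Oi
and Yasuda \cite{AOY} constructed newforms for $\U(2n+1)$ by endoscopy.
Building on their work, Cheng \cite{Cheng} expressed Rankin--Selberg
integrals of newforms in terms of $L$-parameters, under an assumption on
$\gamma$-factors (for which see \cite{CW}).

Our method is to show directly that $Z(s,W_v,\Phi_{N_\pi})$ divides every
zeta integral. There are two steps.
\begin{enumerate}
\item
Only the average of $\Phi$ under the scalar units matters, and this
average is a combination of characteristic functions of lattices. Each
lattice is stabilized by a hyperspecial subgroup of $\U(1,1)$, and a vector
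fixed by such a subgroup has a translate fixed by some $K_n$. Hence the
$K_n$-fixed vectors already generate the ideal of zeta integrals
(Lemma~\ref{lem:A}).
\item
The level raising operators multiply zeta integrals by polynomials. An
induction on $n$ then reduces everything to $v$ (Lemma~\ref{lem:B}).
\end{enumerate}
The proof uses no Hecke eigenvalue, no classification of representations,
no Casselman--Shalika formula and no functional equation. It relies on the
definition and convergence of the integrals, the uniqueness of Whittaker
functionals, and standard facts on $p$-adic groups which are recalled where
they are needed. The existence of $v$, which the statement presupposes, is
quoted from \cite{M1} and \cite{M3}, as it is in \cite{M4}.

The new point is that the first step turns the problem into one about
oldforms. Its remark on lattices is familiar from the theory of Euler
systems; compare \cite{LSZ}, section 4.3. The ideas of the second step are
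due to Roberts and Schmidt \cite{RS} and Miyauchi \cite{M1}. In particular,
Lemmas~\ref{lem:gen} and \ref{lem:eta} below are in \cite{M1}, and our
induction is the one which underlies the basis of oldforms in \cite{M1},
Theorem 5.8. We prove everything that the two steps need, and we shorten
the proof of Lemma~\ref{lem:eta} by using Iwahori-fixed vectors. Unlike
\cite{M4}, we obtain no explicit values of $L$-factors.

The paper is arranged as follows. Section~\ref{sec:GPS} contains the
notation and the definition of the local factors. In
section~\ref{sec:main}, we state Lemmas~\ref{lem:A} and \ref{lem:B} and
deduce the main theorems from them. The two lemmas are proved in
sections~\ref{sec:A} and \ref{sec:B} respectively.

\section{Zeta integrals and local factors}\label{sec:GPS}

\subsection{Notation}
Let $F$ be a finite extension of $\mathbf{Q}_p$ with $p$ odd, and let
$E=F[\e]$, $\epsilon\in\ri_F^\times$, be its unramified quadratic extension.
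We write $\ri_F,\ri_E$ for the rings of integers, $\mi_F,\mi_E$ for their
maximal ideals, $\p$ for a uniformizer of $F$, and $q$ for the order of
$\ri_F/\mi_F$. Thus $|\p|_E=q^{-2}$. The bar denotes conjugation, and $E^1$
is the group of elements of norm one. Put
\[
G=\{g\in\mathrm{GL}_3(E)\mid {}^t\overline{g}Jg=J\},\qquad
J=\begin{pmatrix}&&1\\&1&\\1&&\end{pmatrix}.
\]
Its identity element is $e$, and its center is identified with $E^1$. For
$x\in E$, $y\in F$, $a\in E^\times$ and $n\in\Z$, set
\[
u(x,y)=\begin{pmatrix}1&x&y\e-x\overline{x}/2\\&1&-\overline{x}\\&&1\end{pmatrix},
\qquad
t_n=\begin{pmatrix}&&\p^{-n}\\&1&\\\p^n&&\end{pmatrix},
\]
\[
\hat{u}(x,y)={}^tu(x,y),\qquad
t(a)=\diag(a,1,\overline{a}^{-1}),\qquad \eta=t(\p^{-1}).
\]
The $u(x,y)$ form the unipotent radical $U$ of the upper triangular Borel
subgroup $B$, and the $\hat{u}(x,y)$ form the opposite group $\hat{U}$. The
center of $U$ is $U_H=u(0,F)$, and $U/U_H\simeq E$. For $m\in\Z$, put
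\[
U_m=\{u(x,y)\mid x\in\mi_E^{-m},\ y\in\mi_F^{-2m}\}=\eta^mU_0\eta^{-m}.
\]

Let $H\simeq\U(1,1)$ be the stabilizer in $G$ of the second basis vector.
For $n\in\Z$, the group
\[
H_n=\begin{pmatrix}\ri_E&0&\mi_E^{-n}\\0&1&0\\\mi_E^n&0&\ri_E\end{pmatrix}\cap G
\]
is a hyperspecial maximal compact subgroup of $H$. We have $t_n\in H_n$,
$\eta H_n\eta^{-1}=H_{n+2}$ and $H=U_H\,t(E^\times)H_n$.

Throughout, $\psi_E$ is a character of $E$ with conductor $\ri_E$, and
$(\pi,V)$ is an irreducible generic representation of $G$. Thus there is a
non-zero linear form $l$ on $V$ with $l\circ\pi(u(x,y))=\psi_E(x)l$, and $l$
is unique up to a scalar \cite{Shalika}. The Whittaker function of $w\in V$
is $W_w(g)=l(\pi(g)w)$. It satisfies
\begin{equation}\label{eq:W}
W_{\pi(u(x,y))w}(t(a))=\psi_E(ax)W_w(t(a)).
\end{equation}
Any other non-trivial character of $E$ is $x\mapsto\psi_E(bx)$ with
$b\in E^\times$, and its Whittaker functions are the functions
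$g\mapsto W_w(t(b)g)$.

\subsection{Zeta integrals}
Haar measures on $F^\times$, $E^\times$ and $H_n$ give volume one to
$\ri_F^\times$, $\ri_E^\times$ and $H_n$. We embed $\mathrm{SL}_2(F)$ in
$H$ by
\[
\iota\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}a&0&b\e\\0&1&0\\c/\e&0&d\end{pmatrix}.
\]
Then $H=t(E^\times)\iota(\mathrm{SL}_2(F))$. For $\Phi\in\Sch{F^2}$ and a
Whittaker function $W$ of $\pi$, define
\begin{align*}
f(s,t(a)\iota(g),\Phi)&=|a|_E^s\int_{F^\times}\Phi((0,r)g)|r|_E^s\,d^\times r,\\
Z(s,W,\Phi)&=\int_{U_H\backslash H}W(h)f(s,h,\Phi)\,dh,
\end{align*}
where $dh$ is a right invariant measure. The function $f$ is well defined
on $H$, and for large $\mathrm{Re}(s)$ the second integral converges
absolutely to a rational function of $q^{-2s}$ (\cite{Baruch}, Lemma 2.5
and Proposition 3.4). If $c_n$ is the volume of $U_H\backslash U_HH_n$, the
Iwasawa decomposition gives
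\begin{equation}\label{eq:iwasawa}
Z(s,W,\Phi)=c_n\int_{E^\times}\int_{H_n}
W(t(a)k)f(s,k,\Phi)|a|_E^{s-1}\,dk\,d^\times a.
\end{equation}

Let $\Phi_n$ be the characteristic function of $\mi_F^n\oplus\ri_F$. An
element of $H_n$ can be written as $t(a)\iota(g)$, where $a$ is a unit and
$g$ stabilizes this lattice. So $f(s,k,\Phi_n)$ is equal to
$L_E(s,\one)=(1-q^{-2s})^{-1}$ for all $k\in H_n$. Therefore, if $w$ is
fixed by $H_n$, then
\begin{equation}\label{eq:factor}
Z(s,W_w,\Phi_n)=c_nL_E(s,\one)Z(s,W_w),
\end{equation}
where
\[
Z(s,W)=\int_{E^\times}W(t(a))|a|_E^{s-1}\,d^\times a.
\]
With $X=q^{2-2s}$, a change of variable shows that
\begin{equation}\label{eq:shift}
Z(s,W_{\pi(\eta)w})=X\,Z(s,W_w).
\end{equation}

\subsection{$L$ and $\varepsilon$-factors}
Put $R=\C[X,X^{-1}]$. Let $I_\pi$ be the span of all $Z(s,W,\Phi)$, where
Whittaker functions for all non-trivial characters of $E$ are allowed. It is
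a fractional ideal of $R$ containing $1$ (\cite{Baruch}, p.~331). The
$L$-factor $L(s,\pi)$ is its generator of the form $1/P(X)$ with
$P\in\C[X]$ and $P(0)=1$.

The rest of this subsection is needed only for Theorem~\ref{thm:main2}. Let
$\psi_F$ be a character of $F$ with conductor $\ri_F$, and put
\[
\hat{\Phi}(x,y)=\int_{F^2}\Phi(x',y')\psi_F(yx'-xy')\,dx'dy',
\]
where $\ri_F\oplus\ri_F$ has volume one. The $\varepsilon$-factor is
determined by the functional equation
\begin{equation}\label{eq:fe}
\frac{Z(1-s,W_w,\hat{\Phi})}{L(1-s,\widetilde{\pi})}
=\varepsilon(s,\pi,\psi_F,\psi_E)\frac{Z(s,W_w,\Phi)}{L(s,\pi)}
\end{equation}
of \cite{Baruch}, Corollary 4.8. The contragredient $\widetilde{\pi}$
satisfies $L(s,\widetilde{\pi})=L(s,\pi)$ (\cite{M2}, Proposition 2.12).

\section{Newforms and the main theorems}\label{sec:main}

\subsection{Newforms}
For $n\geq0$, let $V(n)$ be the space of vectors in $V$ fixed by
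\[
K_n=\begin{pmatrix}
\ri_E&\ri_E&\mi_E^{-n}\\
\mi_E^n&1+\mi_E^n&\ri_E\\
\mi_E^n&\mi_E^n&\ri_E
\end{pmatrix}\cap G.
\]

\begin{defn}
The \emph{conductor} $N=N_\pi$ is the least $n$ with $V(n)\neq\{0\}$. A
\emph{normalized newform} is a vector $v\in V(N)$ with $W_v(e)=1$.
\end{defn}

Every irreducible generic representation has exactly one normalized newform
(\cite{M1}, Theorems 2.8 and 5.6; \cite{M3}, Proposition 5.1). We shall use
only that such a vector $v$ is given. We scale $dh$ so that $c_N=1$.

\begin{rem}
This is the normalization of \cite{M2}, section 2.1, and it is the one
required for the identity $Z(s,W_v,\Phi_N)=L_E(s,\one)Z(s,W_v)$ used in
\cite{M4}. If one takes $c_0=1$ instead, following the wording of \cite{M4},
section 2.2, then every $Z(s,W,\Phi)$ is multiplied by the constant
$q^{-N}$. The $L$ and $\varepsilon$-factors do not depend on this choice.
\end{rem}

The group $K_n$ contains $H_n$ and $U_0$. So for $w\in V(n)$, the value
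$W_w(t(a))$ depends only on $|a|_E$, and by (\ref{eq:W}) it is zero unless
$a\in\ri_E$. Hence
\begin{equation}\label{eq:series}
Z(s,W_w)=\sum_{i\geq0}W_w(t(\p^i))X^i,\qquad w\in V(n),
\end{equation}
is a power series with constant term $W_w(e)$.

The following two lemmas will be proved in sections~\ref{sec:A} and
\ref{sec:B}.

\begin{lem}\label{lem:A}
Every element of $I_\pi$ is an $R$-linear combination of the functions
$L_E(s,\one)Z(s,W_w)$, where $w\in V(n)$ and $n\geq0$.
\end{lem}

\begin{lem}\label{lem:B}
Let $v$ be a normalized newform. For all $n\geq 0$ and $w\in V(n)$, we have
$Z(s,W_w)\in\C[X]\,Z(s,W_v)$.
\end{lem}

\subsection{Main theorems}

\begin{thm}[Miyauchi \cite{M4}]\label{thm:main}
If $\pi$ is an irreducible generic representation of $G$ with normalized
newform $v$, then
\[
Z(s,W_v,\Phi_{N_\pi})=L(s,\pi).
\]
\end{thm}
\begin{proof}
The left side lies in $I_\pi$, and it equals $L_E(s,\one)Z(s,W_v)$ by
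(\ref{eq:factor}). By Lemmas~\ref{lem:A} and \ref{lem:B}, it generates
$I_\pi$. So the two sides differ by a unit $cX^m$ of $R$. Both are power
series in $X$ with constant term $1$, by (\ref{eq:series}) and the
definition of $L(s,\pi)$. Hence $cX^m=1$.
\end{proof}

\begin{thm}[Miyauchi \cite{M4}]\label{thm:main2}
For $\psi_E$ and $\psi_F$ of conductors $\ri_E$ and $\ri_F$, every
irreducible generic representation $\pi$ of $G$ satisfies
\[
\varepsilon(s,\pi,\psi_F,\psi_E)=q^{-2N_\pi(s-1/2)}.
\]
\end{thm}
\begin{proof}
We argue as in \cite{M2}, Theorem 3.3. Since
$\hat{\Phi}_N(x,y)=q^{-N}\Phi_N(\p^Nx,\p^Ny)$, we have
\[
f(1-s,h,\hat{\Phi}_N)=q^{-2N(s-1/2)}f(1-s,h,\Phi_N).
\]
Now take $w=v$ and $\Phi=\Phi_N$ in (\ref{eq:fe}), and apply
Theorem~\ref{thm:main} to both sides.
\end{proof}

\section{Reduction to $K_n$-fixed vectors}\label{sec:A}

\subsection{Generators of $K_n$}
We begin with a matrix computation, which is \cite{M1}, Lemma 2.3.

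\begin{lem}\label{lem:gen}
For $n\geq0$, the subgroups $H_n$ and $U_0$ generate $K_n$.
\end{lem}
\begin{proof}
The group $K'$ which they generate contains $U\cap K_n=U_0(U_H\cap H_n)$,
and hence also $\hat{U}\cap K_n=t_n(U\cap K_n)t_n$. An element $k=(k_{ij})$
of $K_n$ satisfies
\[
\overline{k}_{11}k_{31}+\overline{k}_{21}k_{21}+\overline{k}_{31}k_{11}=0,
\qquad
\overline{k}_{11}k_{33}+\overline{k}_{21}k_{23}+\overline{k}_{31}k_{13}=1.
\]
If neither $k_{11}$ nor $\p^{-n}k_{31}$ were a unit, the first equation
would give $k_{21}\in\mi_E$, and the second would fail modulo $\mi_E$.
Replacing $k$ by $t_nk$ if necessary, we may thus assume that $k_{11}$ is a
unit. Gaussian elimination then gives
\[
k\in(\hat{U}\cap K_n)\,t(k_{11})\diag(1,\beta,1)\,(U\cap K_n),
\qquad \beta=\det(k)\,\overline{k}_{11}/k_{11},
\]
with $\beta\in E^1\cap(1+\mi_E^n)$. It remains to show that
$\diag(1,\beta,1)\in K'$ for all $\beta$ in this group.

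Apply the decomposition to $u(1,0)\hat{u}(0,2y)\in K'$, where $y\in\mi_F^n$.
This gives the claim for $\beta=(1+y\e)/(1-y\e)$. Solving for $y$, we see
that it covers all $\beta\in E^1\cap(1+\mi_E^n)$ with
$\beta\not\equiv-1\pmod{\mi_E}$. For $n\geq1$ there are no others. For
$n=0$, these elements fill $q$ of the $q+1$ cosets of $E^1\cap(1+\mi_E)$ in
$E^1$, so they generate $E^1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:A}}
By (\ref{eq:iwasawa}), replacing $W_w(g)$ by $W_w(t(b)g)$ multiplies the
zeta integral by $|b|_E^{1-s}\in R^\times$. So it suffices to treat
$Z(s,W_w,\Phi)$ with $w\in V$ and $\Phi\in\Sch{F^2}$.

Averaging $\Phi$ over the scalars $\ri_F^\times$ does not change
$f(s,h,\Phi)$, so we may assume that $\Phi$ is $\ri_F^\times$-invariant. It
is also invariant under translation by some lattice $\Lambda\subset F^2$.
Thus it is a finite linear combination of characteristic functions of sets
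$\ri_F^\times\xi+\Lambda$, $\xi\in F^2$. Such a set is either $\Lambda$ or
the difference of two nested lattices,
\[
(\ri_F\xi+\Lambda)\setminus(\mi_F\xi+\Lambda).
\]
We may therefore assume that $\Phi$ is the characteristic function of a
lattice.

Every lattice is $(\mi_F^n\oplus\ri_F)g^{-1}$ for some $n\in\Z$ and
$g\in\mathrm{SL}_2(F)$. Then $f(s,h,\Phi)=f(s,h\iota(g),\Phi_n)$. Let $w'$
be the average of $\pi(\iota(g))^{-1}w$ over $H_n$. The right invariance of
$dh$ and the right $H_n$-invariance of $f(s,\cdot,\Phi_n)$, together with
(\ref{eq:factor}), give
\[
Z(s,W_w,\Phi)=Z(s,W_{w'},\Phi_n)=c_nL_E(s,\one)Z(s,W_{w'}).
\]

Finally, as in the proof of \cite{M1}, Theorem 2.8, choose $m$ so large that
$n+2m\geq0$ and $U_{-m}$ fixes $w'$. Then $w''=\pi(\eta^m)w'$ is fixed by
$H_{n+2m}$ and $U_0$, so it lies in $V(n+2m)$ by Lemma~\ref{lem:gen}. Since
$Z(s,W_{w'})=X^{-m}Z(s,W_{w''})$ by (\ref{eq:shift}), the lemma follows.
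\qed

\section{Zeta integrals of oldforms}\label{sec:B}

\subsection{The operator $\theta'$}
The Iwahori subgroup $\Gamma_n=H_n\cap H_{n+1}$ of $H$ is generated by
$u(0,\mi_F^{-n})$, $t(\ri_E^\times)$ and $\hat{u}(0,\mi_F^{n+1})$, and
$t_{n+1}\Gamma_nt_{n+1}^{-1}=\Gamma_{n+1}$. By the Bruhat decomposition over
the residue field, $H_{n+1}/\Gamma_n$ is represented by $t_{n+1}$ and the
$q$ elements $u(0,y)$, $y\in\mi_F^{-n-1}/\mi_F^{-n}$. Hence, for a
$\Gamma_n$-fixed vector $w$, the vector
\[
\theta'w=\pi(t_{n+1})w+S_nw,\qquad\text{where}\quad
S_nw=\sum_{y\in\mi_F^{-n-1}/\mi_F^{-n}}\pi(u(0,y))w,
\]
is fixed by $H_{n+1}$. On $V(n)$, this is the level raising operator of
\cite{M1}, section 3.

\begin{lem}\label{lem:theta}
If $w\in V(n)$, then $\theta'w\in V(n+1)$ and
$Z(s,W_{\theta'w})=(X+q)Z(s,W_w)$. In particular,
$W_{\theta'w}(e)=qW_w(e)$.
\end{lem}
\begin{proof}
Since $t_{n+1}=\eta t_n$, we have $\theta'w=\pi(\eta)w+S_nw$. The first term
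is fixed by $U_1\supset U_0$, and the second is fixed by $U_0$ because $U_H$
is central in $U$. So $\theta'w\in V(n+1)$ by Lemma~\ref{lem:gen}. The
formulas follow from (\ref{eq:W}), (\ref{eq:shift}) and (\ref{eq:series}).
\end{proof}

Let $V(U_H)$ be the span of the vectors $\pi(u)w-w$ with $u\in U_H$ and
$w\in V$. The next lemma is a form of the injectivity theorem of Borel
\cite{Borel} and Casselman \cite{Casselman2} for Iwahori-fixed vectors. We
prove it, since $V$ need not be admissible under $H$.

\begin{lem}\label{lem:iwahori}
The space $V(U_H)$ contains no non-zero $\Gamma_n$-fixed vector.
\end{lem}
\begin{proof}
Let $w$ be fixed by $\Gamma_n$. Then $S_nw=\theta'w-\pi(t_{n+1})w$ is fixed
by $\Gamma_{n+1}$. If $S_nw=0$, then $\pi(t_{n+1})w$, and hence $w$, is fixed
by $H_{n+1}$, so that $qw=S_nw=0$. Thus $S_n$ is an injection
$V^{\Gamma_n}\to V^{\Gamma_{n+1}}$ for every $n$. But $S_{m-1}\cdots S_nw$
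is a multiple of the average of $w$ over $u(0,\mi_F^{-m})$, and for
$w\in V(U_H)$ this average is zero when $m$ is large.
\end{proof}

\subsection{Lowering the level}
The following statement is contained in \cite{M1}, Lemma 4.9. The use of
the group $C$ in its proof is taken from \cite{M1}, Lemma 3.6.

\begin{lem}\label{lem:eta}
Let $n\geq2$ and $n>N$. If $w\in V(n)$ and $W_w(e)=0$, then
$w\in\pi(\eta)V(n-2)$.
\end{lem}
\begin{proof}
Let $w'$ be the average of $w$ over $U_1$. It suffices to show that $w=w'$.
Indeed, $\pi(\eta)^{-1}w$ is then fixed by $U_0$ and $H_{n-2}$, and
Lemma~\ref{lem:gen} applies. By Lemma~\ref{lem:iwahori}, we only have to
check the following two assertions.

(i) \emph{The vector $w'$ is fixed by $\Gamma_n$.}
The groups $u(0,\mi_F^{-n})$ and $t(\ri_E^\times)$ fix $w$ and normalize
$U_1$, so they fix $w'$. The remaining generators $\hat{u}(0,\mi_F^{n+1})$
lie in
\[
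C=\eta\bigl(1+M_3(\mi_E^{n-1})\bigr)\eta^{-1}\cap G
=\begin{pmatrix}
1+\mi_E^{n-1}&\mi_E^{n-2}&\mi_E^{n-3}\\
\mi_E^n&1+\mi_E^{n-1}&\mi_E^{n-2}\\
\mi_E^{n+1}&\mi_E^n&1+\mi_E^{n-1}
\end{pmatrix}\cap G.
\]
This group is normal in $\eta K_0\eta^{-1}\supset U_1$, so it is enough to
see that it fixes $w$. For $k\in C$, we have
\[
\overline{k}_{22}k_{22}=1-\overline{k}_{12}k_{32}-\overline{k}_{32}k_{12}
\in1+\mi_F^n.
\]
As $p$ is odd, this is $r^2$ for some $r\in1+\mi_F^n$. Then $z=k_{22}/r$
lies in $E^1\cap(1+\mi_E^{n-1})$, and $z^{-1}k\in K_n$ because $n\geq 2$.
Since $n>N$, the central element $z$ lies in $K_N$. It thus fixes a non-zero
vector, and so acts trivially on $V$. Hence $k$ fixes $w$.

(ii) \emph{The vector $w-w'$ lies in $V(U_H)$.}
The quotient $V/V(U_H)$ is a smooth representation of $U/U_H\simeq E$. In
any smooth representation of $E$, a non-zero vector is detected by a linear
form which transforms under a character of $E$, possibly the trivial one
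(\cite{BH}, section 8.1). So we must show that $\lambda(w)=\lambda(w')$
whenever $a\in E$ and $\lambda$ is a linear form on $V$ with
$\lambda\circ\pi(u(x,y))=\psi_E(ax)\lambda$ for all $x$ and $y$.

If $a\in\mi_E$, this character is trivial on $U_1$, and the equality is
clear. If $a\notin\mi_E$, it is non-trivial on $U_1$, so $\lambda(w')=0$.
In this case $\lambda$ is a multiple of $l\circ\pi(t(a))$, by the uniqueness
of $l$. So $\lambda(w)$ is a multiple of $W_w(t(a))$. This value is
$W_w(e)=0$ when $a$ is a unit, and it is also zero when $a\notin\ri_E$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:B}}
We first note that $\dim V(N+1)\leq1$. If $N\geq1$, then
$w\mapsto W_w(e)$ is injective on $V(N+1)$ by Lemma~\ref{lem:eta}, because
$V(N-1)=\{0\}$. If $N=0$, then $\pi$ is spherical, so it embeds in a
representation induced from a character of $B$ (\cite{Casselman2},
Proposition 2.6). The bound then follows from $G=BK_1$, which is the Iwasawa
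decomposition for the special maximal compact subgroup $E^1K_1$.

As $W_{\theta'v}(e)=q\neq0$, we get $V(N+1)=\C\,\theta'v$. By
Lemma~\ref{lem:theta}, this settles the case $n=N+1$. It also settles the
case $n=N$: for $w\in V(N)$ we have $\theta'w=c\,\theta'v$ with $c\in\C$, and
cancelling $X+q$ gives $Z(s,W_w)=cZ(s,W_v)$. For $n<N$ there is nothing to
prove.

Now let $n\geq N+2$ and $w\in V(n)$. Put $c=q^{N-n}W_w(e)$. By
Lemma~\ref{lem:theta}, the vector $w-c(\theta')^{n-N}v$ lies in $V(n)$, and
its Whittaker function vanishes at $e$. By Lemma~\ref{lem:eta}, it equals
$\pi(\eta)w_1$ for some $w_1\in V(n-2)$. Therefore
\[
Z(s,W_w)=c(X+q)^{n-N}Z(s,W_v)+X\,Z(s,W_{w_1}),
\]
and the lemma follows by induction on $n$.
\qed

\end{document}
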